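\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AT}{\mathcal{A}\mathbb{T}}
\newcommand{\Op}{\Omega_{punc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\w}[1]{\mathtt{#1}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Structure and $K$-theory of tiling algebras]{Structure and $K$-Theory of Tiling $C^\ast$-Algebras with Infinite Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C^\ast$-algebra of an aperiodic tiling of $\R^d$ with minimal hull and finite local complexity up to rigid motion is shown to be an AH-algebra, and we determine when it is an $\AT$-algebra and when it has real rank zero. For planar tilings with infinite rotational symmetry the ordered $K$-theory is described combinatorially. In the substitution case Whittaker's $\AT$-subalgebra is always simple and centrally large. Finally, we compute the Elliott invariant of the Pinwheel algebra. The computation corrects the published cohomology of the Pinwheel hull, and shows that the range of the trace is $\frac1{528}\Z[\frac15]$, which is strictly larger than the group of patch frequencies.
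\end{abstract}

\maketitle

\section*{INTRODUCTION}

The translates of an aperiodic tiling form a dynamical system, and Kellendonk \cite{Kel} associated a unital $C^\ast$-algebra to it. When tiles occur in finitely many orientations this algebra is well understood. Putnam \cite{Put} and Phillips \cite{Phi} studied it through a large AF-subalgebra, and Ito, Whittaker and Zacharias \cite{IWZ} proved that it is classified by its Elliott invariant.

Whittaker \cite{Whi} extended Kellendonk's construction to tilings with infinitely many orientations, such as the Conway--Radin Pinwheel Tiling \cite{Rad1}. For substitution tilings he found an $\AT$-subalgebra, and for the Pinwheel he proved this subalgebra simple. He asked for the $K$-theory of the Pinwheel algebra $\A_{pin}$ and for its exact relationship with the subalgebra $\AT_{pin}$.

There has been progress since. Finite nuclear dimension, and hence classifiability, follows from a theorem of Enstad, Favre and Raum \cite{EFR}. The cohomology of the Pinwheel hull was calculated by Barge, Diamond, Hunton and Sadun \cite{BDHS} and again in \cite{FWW}. Walton \cite{Wal2} gave a new spectral sequence for rotational hulls, with which he corrected the calculation of \cite{BDHS} for the Penrose Tiling. Moustafa \cite{Mou} showed that the patch frequencies of the Pinwheel generate $\frac1{264}\Z[\frac15]$, and that this is the range of the trace on $K_0$ of a different algebra, the crossed product by all rigid motions. The $K$-theory of that algebra is studied in \cite{Sta}.

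In this article we obtain an inductive limit decomposition of the whole tiling algebra, in every dimension and without a substitution. It is always an AH-algebra. It is an $\AT$-algebra exactly when its $K$-theory is torsion-free, and it has real rank zero exactly when all invariant measures are rotation invariant (Theorem \ref{structure}). This part rests on the classification theorem, and is modelled on results of Lin and Matui \cite{LM} for homeomorphisms of the product of a Cantor set and a circle.

We then describe the ordered $K$-theory in the plane (Theorem \ref{Ktheory}). The new feature is that the trace measures not only the frequencies of patches but also the mean turning of cycles drawn along the edges of the tiling. For substitution tilings we show that Whittaker's subalgebra is always simple, has real rank zero, and is centrally large (Theorem \ref{large}). We also give a tiling with infinite rotational symmetry whose whole algebra is an $\AT$-algebra.

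In the last section we answer Whittaker's two questions (Theorem \ref{pinwheel}). With
\[ \Lambda=\{(q,y)\in\Z[\tfrac15]\oplus\Z[\tfrac13] \mid q\equiv y \bmod 11\}, \]
we find
\[ K_0(\A_{pin})\cong\Lambda\oplus\Z[\tfrac13]\oplus\Z^7\oplus(\Z/2)^2,\qquad
K_1(\A_{pin})\cong\Lambda\oplus\Z[\tfrac13]\oplus\Z^7\oplus\Z/2, \]
and we determine the order, the unit, and the maps induced by $\AT_{pin}\subset\A_{pin}$. Neither group is the one given by the cohomology in \cite{BDHS,FWW}. Moreover, $\A_{pin}$ contains a projection of trace $1/528$. Thus the usual gap-labelling formula, which equates the range of the trace with the group of patch frequencies, fails for the translation action on the Pinwheel hull. All calculations can be checked by hand.

\section{TILINGS AND THEIR $C^\ast$-ALGEBRAS}

Let $\Gamma=\R^d\rtimes SO(d)$, and call two patches \emph{congruent} if they differ by an element of $\Gamma$. A \emph{tile} is a labelled polyhedron, homeomorphic to a ball, with an interior point called its \emph{puncture}. As in \cite{Whi}, the puncture is part of the tile and is chosen so that the tile has no symmetry. Two tilings are close if they agree on a large ball about the origin up to a small element of $\Gamma$. The \emph{continuous hull} $\Omega$ of a tiling is the completion of its set of translates. Our standing assumptions are:
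\begin{itemize}
\item there are finitely many congruence classes of patches of each bounded diameter (\emph{finite local complexity});
\item $\R^d$ acts freely and minimally on $\Omega$.
\end{itemize}
Let $G$ be the identity component of $\{g\in SO(d)\mid g\Omega=\Omega\}$. In the plane, \emph{infinite rotational symmetry} means that $G=SO(2)$.

Let $\Op$ consist of the tilings in $\Omega$ with a puncture at the origin. Let $R_{punc}$ be the \'etale relation of translational equivalence on $\Op$, and put $\A=C^\ast(R_{punc})$. For tiles $t,t'$ of a patch $P$, the compact open bisection $V(P,t,t')$ moves the origin between the tiles corresponding to $t$ and $t'$ in any congruent copy of $P$. Its characteristic function is $e(P,t,t')$.

In the plane we measure angles in $\R/\Z$ and write $\theta(t)$ for the angle of a tile relative to its proto-tile. The unitary $z\in C(\Op)$ is $e^{2\pi i\theta(t)}$, where $t$ is the tile at the origin. The elements $z^ke(P,t,t')$ span a dense subalgebra of $\A$ \cite[Section 3]{Whi}.

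The algebra $\A$ is Morita equivalent to $C(\Omega)\rtimes\R^d$ \cite{MRW}. It is unital, separable, simple and nuclear, and satisfies the UCT. Its tracial states $\tau_\mu$ correspond to the $R_{punc}$-invariant probability measures $\mu$ on $\Op$ and so, after rescaling, to the translation invariant probability measures on $\Omega$.

\section{THE STRUCTURE OF THE TILING ALGEBRA}

We use four known results.
\begin{enumerate}
\item[(C1)] The crossed product by a free action of $\R^d$ on a compact metric space of finite dimension has finite nuclear dimension \cite{EFR}.
\item[(C2)] For infinite-dimensional unital separable simple nuclear $C^\ast$-algebras, finite nuclear dimension is equivalent to $\mathcal Z$-stability \cite{Win,CETWW}. Those with this property and the UCT are classified by the Elliott invariant \cite{GLN,EGLN,TWW}. They include the simple unital AH-algebras with slow dimension growth \cite{Tom,Win}.
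\item[(C3)] A finite, unital, simple, exact, $\mathcal Z$-stable algebra $B$ has stable rank one and strict comparison. A non-zero element of $K_0(B)$ is positive exactly when every tracial state is strictly positive on it. The real rank of $B$ is zero exactly when $K_0(B)$ has dense image in $\Aff(T(B))$ \cite{Ror}.
\item[(C4)] Let $K_0$ be a countable, simple, weakly unperforated ordered group with order unit and Riesz interpolation, not cyclic modulo torsion. Let $K_1$ be a countable abelian group. Let a metrizable Choquet simplex be mapped continuously and affinely onto the state space of $K_0$, extreme points going to extreme points. These data are the Elliott invariant of a simple unital AH-algebra with slow dimension growth \cite{Vil2}, and of a simple unital $\AT$-algebra if both groups are torsion-free \cite{Vil1}.
\end{enumerate}

Let $X=\Op/G$. The bisections $V(P,t,t')$ commute with $G$ and induce homeomorphisms between clopen subsets of $X$, which we call \emph{moves}. Let $\Delta$ be the Choquet simplex of probability measures on $X$ invariant under all moves.

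\begin{lemma}\label{dense}
Integration maps $C(X,\Z)$ onto a dense subgroup of $\Aff(\Delta)$.
\end{lemma}

\begin{proof}
By finite local complexity, the tilings in a connected subset of $\Op$ are rotations of one another. If $T$ and $gT$ are both in $\Omega$, then $g\Omega=\Omega$ by minimality. So the components of $\Op$ are the $G$-orbits, and $X$ is totally disconnected. It is also infinite. Otherwise the symmetry group of a tiling would be discrete and cocompact, and would contain a non-zero translation by Bieberbach's theorem.

Every orbit in $X$ is dense and so infinite. Given $n$, there is therefore a non-empty clopen set $V$ with $n$ disjoint images under moves, and $\nu(V)\le1/n$ for all $\nu\in\Delta$. By minimality, $X$ has a finite clopen partition $\{Y_i\}$ with moves $h_i:Y_i\to V$. For a locally constant $f:X\to\R$, the function $g=\sum_i(f1_{Y_i})\circ h_i^{-1}$ is locally constant, is supported in $V$, and has the same integrals as $f$. Its integer part lies in $C(X,\Z)$ and has these integrals up to $1/n$. Such functions $f$ are dense in $\Aff(\Delta)$.
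\end{proof}

\begin{theorem}\label{structure}
Under the standing assumptions, $\A$ is a simple AH-algebra with slow dimension growth. Moreover:
\begin{enumerate}
\item $\A$ is an $\AT$-algebra if and only if $K_0(\A)$ and $K_1(\A)$ are torsion-free;
\item $\A$ has real rank zero if and only if every translation invariant probability measure on $\Omega$ is $G$-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\Omega$ is locally $\Op\times\R^d$, and $\Op$ embeds in the product of $SO(d)$ and a totally disconnected compact space. So $\A$ has finite nuclear dimension by (C1), and (C2) and (C3) apply.

Let $\pi:T(\A)\to\Delta$ push measures forward to $X$. Each $\nu\in\Delta$ has exactly one $G$-invariant lift, and this gives a continuous affine section of $\pi$. The push-forward of an ergodic measure is ergodic, so $\pi$ preserves extreme points.

The connected group $G$ acts continuously on $\A$ and hence trivially on $K_0(\A)$. Thus a trace and its average over $G$ agree on $K_0(\A)$. The pairing with traces therefore factors through a homomorphism $\rho:K_0(\A)\to\Aff(\Delta)$, whose range is dense by Lemma \ref{dense}. By (C3) the positive cone is $\{0\}\cup\{x\mid\rho(x)>0\}$. It follows that $K_0(\A)$ is simple, weakly unperforated, not cyclic modulo torsion, and has state space $\Delta$.

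To check interpolation, let $x_1,x_2\le y_1,y_2$. If some $x_i=y_j$, that element interpolates. Otherwise $\rho(x_i)<\rho(y_j)$ everywhere. Since $\Delta$ is a simplex, some element of $\Aff(\Delta)$ lies strictly in between, and by density it can be taken in the range of $\rho$.

Now (C4) and (C2) give the first assertion and the sufficiency in (1). Necessity holds because circle algebras have torsion-free $K$-theory. Finally, the image of $K_0(\A)$ is dense in $\Aff(T(\A))$ exactly when $\pi$ is injective, which gives (2).
\end{proof}

\section{$K$-THEORY AND FRAMED CYCLES}

From now on $d=2$ and $G=SO(2)$. A rule is \emph{pattern equivariant} if its value at a cell depends only on the congruence class of the patch of some fixed radius about that cell. By such a rule, divide the tile boundaries into vertices and oriented straight edges. For example, cut at the corners of all tiles, bisect the resulting segments, and orient each half towards the midpoint. Write $\theta(e)$ for the direction of an edge $e$.

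Let $\Xi_0,\Xi_1,\Xi_2$ consist of the tilings with the origin at a vertex, at the centre of an edge, and at a puncture, respectively. For $j=1,2$, the angle $\theta$ splits $\Xi_j$ as the product of a circle and a totally disconnected space. Put $C_j=C(\Xi_j,\Z)$, and let $C_j^\R$ be the group of locally constant real functions. These are the pattern equivariant chains of Walton \cite{Wal1,Wal2}. The boundary maps are
\[ \partial n(e)=n(t_l)-n(t_r),\qquad \partial c(v)=\sum_{e\text{ entering }v}c(e)-\sum_{e\text{ leaving }v}c(e), \]
where $t_l$ and $t_r$ lie to the left and right of $e$. Write $H_j$ for the homology of $C$. The $2$-cycles are the constants.

An invariant probability measure $\mu$ on $\Xi_2=\Op$ induces a measure on $\Xi_0$. We write $\fr_\mu(w)$ for the integral of $w\in C_0^\R$, that is, its mean mass per tile. It vanishes on $\partial C_1^\R$.

Let $C_0^\dagger\subset C_0$ consist of the chains whose value at each $T\in\Xi_0$ is divisible by the order of the stabilizer of $T$ in $SO(2)$. It contains $\partial C_1$, and we put $H_0^\dagger=C_0^\dagger/\partial C_1\subset H_0$. A clopen set $Y\subset\Op$ selects a family of tiles. Placing a unit mass at a chosen corner of each gives a class $\langle Y\rangle\in H_0^\dagger$.

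Choose $\beta\in C_1^\R$ with $\beta(e)\equiv\theta(t_l)-\theta(t_r)$ modulo $\Z$. Then $\partial\beta$ is integral, and following \cite{Wal2} we put $\ep=[\partial\beta]\in H_0$. Applying a $\mathbb Q$-linear retraction $\R\to\mathbb Q$ to $\beta$ shows that $\ep$ has finite order.

\begin{definition}
The \emph{turning} of a cycle $c\in C_1$ is the $\R/\Z$-valued function $\kappa(c)=-\partial(c\theta)$ on vertices. It is pattern equivariant because $\partial c=0$. A \emph{framed cycle} is a pair $(c,w)$, where $c$ is a cycle, $w\in C_0^\R$, and $w\equiv\kappa(c)$ modulo $\Z$. It is \emph{null} if it equals $(\partial n,\partial\psi)$, where $n\in C_2$, $\psi\in C_1^\R$ and
\[ \psi\equiv\partial(n\theta)-(\partial n)\theta \pmod \Z. \]
Let $\mathcal F$ be the group of framed cycles modulo null ones.
\end{definition}

The maps $w\mapsto(0,w)$ and $(c,w)\mapsto c$ give, directly from the definition, an exact sequence
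\begin{equation}\label{exact}
0\to H_0/\Z\ep\to\mathcal F\to H_1\to0.
\end{equation}
The outer terms also appear in Walton's spectral sequence. The framing determines the extension and, more importantly for us, the trace.

\begin{theorem}\label{Ktheory}
There are isomorphisms
\[ K_0(\A)\cong\Z\oplus\mathcal F,\qquad K_1(\A)\cong\Z\oplus H_1\oplus H_0^\dagger \]
under which $\tau_\mu(k,[c,w])=\fr_\mu(w)$. For a clopen set $Y\subset\Op$, the projection $1_Y$ has class $\langle Y\rangle\in H_0/\Z\ep$, and the unitary $z1_Y+1-1_Y$ has class $\langle Y\rangle\in H_0^\dagger$.
\end{theorem}

\begin{proof}
The Connes--Thom isomorphism \cite{Con2} gives $K_i(\A)\cong K^i(\Omega)$. Since $\Omega$ is connected and three-dimensional,
\[ K^0(\Omega)=\Z\oplus\check H^2(\Omega),\qquad K^1(\Omega)=\check H^1(\Omega)\oplus\check H^3(\Omega). \]

We first identify $\check H^2(\Omega)$, the group of line bundles, with $\mathcal F$. The space $\Omega$ is glued from products of a closed tile, a circle and a totally disconnected space. A line bundle $L$ is trivial on each product, so we may choose unit sections $s_t$ over the tiles, continuously in the tiling. Along the edges,
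\begin{equation}\label{clutch}
s_{t_l}/s_{t_r}=\exp2\pi i\big(c(e)\theta(e)+\psi_e\big).
\end{equation}
Here $c\in C_1$ is the degree along rotation orbits, and $\psi$ is a continuous real function on $\Xi_1\times[0,1]$, unique up to $C_1$. Put
\[ w(v)=\sum_{e\text{ entering }v}\psi_e(v)-\sum_{e\text{ leaving }v}\psi_e(v). \]
The cocycle condition around $v$ says that $w+\partial(c\theta)\equiv0$. Rotating the tiling through a full turn shows that $\partial c=0$. Then $w$ is a continuous lift of $\kappa(c)$, so it is locally constant, and $(c,w)$ is a framed cycle.

Any other sections have the form $s_t\exp2\pi i(n(t)\theta(t)+\chi_t)$, with $n\in C_2$ and $\chi$ real and continuous. The terms $\chi_t$ cancel around each vertex. Hence changes of sections and of the lift $\psi$ alter $(c,w)$ by exactly the null framed cycles. We obtain a homomorphism $\check H^2(\Omega)\to\mathcal F$.

Given a framed cycle $(c,w)$, let $\psi_e$ be affine with end values $\pm w(v)/\deg v$, the sign being positive where $e$ enters $v$. Then \eqref{clutch} satisfies the cocycle condition and defines a bundle, so the homomorphism is onto. If $L$ is in the kernel, we can arrange that $(c,w)=(0,0)$. Replacing $\psi$ by $u\psi$ for $0\le u\le1$ then deforms $L$ to the trivial bundle. So $\check H^2(\Omega)\cong\mathcal F$.

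Next we compute the trace. Take $L$ and the sections to be smooth along orbits, and choose a connection along orbits. By Connes' formula \cite{Con1,Con2}, the trace of the class of $L$ is, up to a universal sign, the mean per tile of the curvature integral divided by $2\pi i$. Let $a_t$ be the connection form of $s_t$. By Stokes' theorem the curvature integral over $t$ is $\int_{\partial t}a_t$, and along $e$ we have $a_{t_l}-a_{t_r}=2\pi i\,d\psi_e$. By invariance of $\mu$ we may regroup the terms, first by edges and then by vertices. The trace is therefore $\pm\fr_\mu(w)$.

For the odd groups, Walton's spectral sequence \cite[Section 2]{Wal2} gives an exact sequence $0\to H_1\to\check H^1(\Omega)\to\Z\to H_0$ with $1\mapsto\pm\ep$. As $\ep$ is torsion, $\check H^1(\Omega)\cong\Z\oplus H_1$. It also gives $\check H^3(\Omega)\cong H_0^\dagger$, but we need this isomorphism explicitly.

Let $U\cong\Xi_0\times\R^2$ be the union of small open discs about the vertices. The space $\Xi_0$ is an inverse limit of finite disjoint unions of circles $SO(2)/(\Z/n)$, one for each class of patches of given radius. So degree along rotation orbits identifies $\check H^3_c(U)=\check H^1(\Xi_0)$ with $C_0^\dagger$. The complement of $U$ deformation retracts onto the two-dimensional space formed by the dual graphs of the tilings. Its $\check H^2$ is a quotient of $\check H_c^2(\Xi_1\times\R)=C_1$, because $\check H^2(\Xi_2)=0$. The connecting map adds the contributions of the edges meeting the boundary of a disc, with opposite signs at the two ends of an edge, so it is $\pm\partial$. Hence $\check H^3(\Omega)=C_0^\dagger/\partial C_1$.

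It remains to locate the classes coming from $C(\Op)$. The translation map $\Op\times\R^2\to\Omega$ is an equivariant local homeomorphism. It represents $C_0(\Op\times\R^2)$ equivariantly by compact operators on the Hilbert $C(\Omega)$-module of fibrewise $\ell^2$ functions. On crossed products this is, up to Morita equivalence, the inclusion $C(\Op)\subset\A$. By naturality of the Connes--Thom isomorphism, that inclusion induces the Bott map followed by extension by zero from small discs about the punctures.

Thus $1_Y$ gives $[L]-1$, where $L$ has one twist inside each tile selected by $Y$. On the boundary of such a tile $s_t$ winds once. Concentrating the winding on one edge gives $c=0$ and $[w]=\pm\langle Y\rangle$. The unitary gives a compactly supported class of degree three on the same discs. Sliding each disc within its tile into $U$ identifies this class with $\pm\langle Y\rangle$. Normalize the isomorphisms so that both signs are positive. The sign in the trace formula is then positive too, since $\tau_\mu(1)=1$.
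\end{proof}

The group $H_1$ is torsion-free, being contained in $\check H^1(\Omega)$. So Theorems \ref{structure} and \ref{Ktheory} show that $\A$ is an $\AT$-algebra whenever $H_0$ is torsion-free.

\section{SUBSTITUTION TILINGS AND $\AT$-ALGEBRAS}

Let $\omega$ be a primitive substitution on proto-tiles $p_1,\dots,p_n$ with scaling factor $\lambda$. Let $\Omega$ be the space of tilings each of whose patches is congruent to a subpatch of some \emph{supertile} $\omega^N(p_j)$. We assume that $\Omega$ has finite local complexity, that $\omega$ is bijective on $\Omega$, and that in some tiling a proto-tile occurs in infinitely many orientations. Translations then act freely, since a period $x$ of $T$ would give a period $\lambda^{-N}x$ of $\omega^{-N}(T)$. Minimality is part of the next theorem.

Whittaker's subalgebra is $\AT_\omega=\overline{\bigcup\A_N}$, where $\A_N$ is generated by $z$ and the partial isometries $e_N(p_j,t,t')$ which move the origin within a supertile of level $N$. By \cite[Section 4]{Whi},
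\[ \A_N\cong\bigoplus_jC(\mathbb T)\otimes\mathbb M_{\#\omega^N(p_j)}. \]
The circle records the angle of the supertile. The $j$th component of the image of $(f_i)$ in $\A_{N+1}$ is block diagonal, with a block $f_i(\,\cdot+\theta(t))$ for each tile $t\in\omega(p_j)$ of type $i$.

A unital subalgebra $B\subset\A$ is \emph{centrally large} \cite{ArP} if, given $a_1,\dots,a_m\in\A$, $\eta>0$, and positive elements $x\in\A$ and $y\in B$ of norm one, there are $c_j\in\A$ and $0\le g\le1$ in $B$ such that
\begin{gather*}
\|c_j-a_j\|<\eta,\qquad(1-g)c_j\in B,\qquad\|ga_j-a_jg\|<\eta,\\
g\precsim_By,\qquad g\precsim_\A x,\qquad\|(1-g)x(1-g)\|>1-\eta.
\end{gather*}

\begin{theorem}\label{large}
Translations act minimally on $\Omega$. Each of $\AT_\omega$ and $\A$ is simple, has a unique tracial state, and has real rank zero. Furthermore, $\AT_\omega$ is centrally large in $\A$.
\end{theorem}

\begin{proof}
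We start with Radin's equidistribution argument \cite{Rad2,Fre}. Let $M_k(i,j)=\sum e^{2\pi ik\theta(t)}$, summed over the tiles $t\in\omega(p_j)$ of type $i$. Then $M_k^N$ is the corresponding matrix for $\omega^N$, and $M_0$ is primitive with spectral radius $\lambda^2$. For $k\ne0$, some supertile contains two tiles of one type with different values of $k\theta$. So for some $N$ the entrywise inequality $|M_k^N|\le M_0^N$ is strict somewhere. By the Perron--Frobenius theorem $M_k$ has spectral radius less than $\lambda^2$. Hence the angles of the tiles of type $i$ in $\omega^N(p_j)$ equidistribute as $N\to\infty$.

It follows that every tiling contains every patch in a dense set of orientations, which is minimality. It also follows that a non-zero element of $\A_N$ vanishes nowhere on the spectrum of $\A_{N'}$ for large $N'$, and so generates $\A_{N'}$ as an ideal. Thus $\AT_\omega$ is simple.

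A tracial state on $\AT_\omega$ is given on $\A_N$ by a vector of measures on the circle. Their Fourier coefficients satisfy $v_N(k)=M_kv_{N+1}(k)$. For $k=0$, positivity forces $v_N(0)$ to be the normalized Perron--Frobenius vector times $\lambda^{-2N}$. For $k\ne0$, the bound $|v_N(k)|\le v_N(0)$ and the spectral radius estimate force $v_N(k)=0$. So the trace $\tau$ is unique. Its values on $K_0$ are dense in $\R$, so $\AT_\omega$ has real rank zero by (C2) and (C3).

Now we use the boundaries of supertiles, as in \cite{Put,Phi}. Approximate each $a_j$ by a linear combination $c_j$ of elements $z^ke(P,t,t')$, where all the patches have diameter less than $r$. Let $d_N$ be the distance from the origin to the union of the boundaries of the level $N$ supertiles. Let $h$ be $1$ on $[0,r]$, zero on $[r+L,\infty)$, and affine in between. Put $g_N=h(d_N)\in\A_N$.

If $d_N>r$, a copy of $P$ at the origin lies within one supertile. Hence $(1-g_N)c_j\in\A_N$. Since distance is $1$-Lipschitz, $\|[g_N,z^ke(P,t,t')]\|\le r/L$. So a large $L$ gives the commutator estimate for all $N$.

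With $L$ fixed, the support projection of $g_N$ has trace $O(\lambda^{-N})$. Every tracial state on $\A$ therefore takes the value $\lim_N\tau((1-g_N)c_j)$ at $c_j$. So $\A$ has a unique tracial state, and it has real rank zero by Theorem \ref{structure}. Strict comparison in each algebra gives $g_N\precsim y$ and $g_N\precsim x$ for large $N$. Finally $g_N\to0$ strongly in the GNS representation of the trace, which is faithful, so $\|(1-g_N)x(1-g_N)\|\to1$.
\end{proof}

To calculate $H_0$ and $H_1$ we use a method of Walton \cite{Wal1}; see also \cite{GR}. We include a proof of the version we need. Suppose that the boundary of each proto-tile is divided into oriented edges, that tiles meet edge to edge with matching orientations, and that inflation takes vertices to vertices. The \emph{star} of a cell is that cell together with the tiles containing it. Let $C^{st}\subset C$ be the finitely generated subcomplex of chains which depend only on congruence classes of stars.

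Let $T_N$ be the tiling by the level $N$ supertiles of $T$, and identify its chain complex with $C$ by $\omega^N$. For a cell $x$ of $T$, let $\hat x$ be the smallest closed cell of $T_N$ containing it. Call a chain map from $T$ to $T_N$ \emph{admissible} if it sends vertices to vertices, sends each $x$ into $\hat x$, and is given on each closed supertile by a rule depending only on its proto-tile. To construct one, send each vertex on an edge of $T_N$ to the nearer end, break ties by the orientation, and extend using acyclicity of closed cells. Fix an admissible map $\phi$ for $N=1$.

\begin{lemma}\label{stars}
The map $\phi$ preserves $C^{st}$, and subdivision induces an isomorphism $\varinjlim(H_j(C^{st}),\phi)\cong H_j$. The same holds with coefficients in $\Z/p$.
\end{lemma}

\begin{proof}
If $y\subset\hat x$, the star of $x$ lies in the star of $y$. So admissible maps preserve $C^{st}$. By acyclicity, any two are chain homotopic through a homotopy of the same kind, which is unique on the edges of $T_N$ and also preserves $C^{st}$. Likewise, each is a homotopy inverse of subdivision. Since $\phi^N$ is admissible, it suffices to show that any given $f\in C$ is sent into $C^{st}$ by some admissible map. Applied to cycles this gives surjectivity, and applied to bounding chains it gives injectivity.

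Suppose that $f$ depends on patches of radius $r$, and let $r_1$ exceed $r$ by more than the diameter of any tile. Let $\check x$ be the vertex of $T_N$ whose $r_2$-neighbourhood contains $x$, if there is one. Failing that, let $\check x$ be the edge of $T_N$ whose $r_1$-neighbourhood contains $x$, and failing that let $\check x=\hat x$. Only finitely many angles occur between adjacent edges. So for $r_2$ large, and then $N$ large, $\check x$ is well defined, lies in $\hat x$, and is monotone in $x$, and the $r$-neighbourhood of $x$ lies inside the star of $\check x$. Construct the admissible map so that it sends each $x$ into $\check x$. It takes $f$ into $C^{st}$.
\end{proof}

\begin{proposition}
There is a substitution tiling with infinite rotational symmetry for which $\A$ is an $\AT$-algebra.
\end{proposition}

\begin{proof}
The proto-tiles are the unit square $q$ and the four triangles $q_1,\dots,q_4$, with distinct labels, which remain when the square with corners $(3,0)$, $(7,3)$, $(4,7)$, $(0,4)$ is removed from $[0,7]^2$. Take $\lambda=10$. To form $\omega(q)$, fill $[0,10]^2$ with translates of $q$. Then replace the block $[1,8]^2$ by the four triangles and $25$ copies of $q$ rotated through $\arctan(3/4)$, an irrational multiple of $\pi$. To form $\omega(q_i)$, put ten translates of $q_i$ along the hypotenuse of $10q_i$ and fill the rest with translates of $q$.

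The substitution is primitive. By induction, tiles meet along unit edges, adjacent squares are translates of each other, and triangles share edges only with squares of prescribed orientation. Orient the edges along the coordinate axes of the adjacent squares. The triangles lying in copies of $\omega(q)$ are those which touch no translate of themselves. This locates the square supertiles, and the triangular ones are the edge-connected components of the rest. So $\omega$ is injective. It is surjective by the usual compactness argument.

Let $c$ be a $1$-cycle of $C^{st}\otimes\Z/p$, with values $x$ and $y$ on the two kinds of edge between squares. It defines a cycle on any surface tiled using vertex stars that occur in $\Omega$. Two half-planes of squares joined by a periodic row of copies of $q_i$ give such a cylinder. Equating the fluxes of $c$ through its two ends, for the periods $(4,3)$ and $(-3,4)$, gives
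\[ 4y-3x=5y,\qquad -3y-4x=-5x. \]
So $10x=10y=0$. On the torus made from $\omega(q)$ we see that $\phi$ multiplies $(x,y)$ by $10$. Hence $\phi c$ is supported on the boundaries of triangles.

For each $i$ it is then constant along the hypotenuse of $q_i$ and along its pair of legs. After subtracting a boundary it vanishes on the legs, and the cycle condition in $\omega(q)$ makes the four remaining values equal. So it is a multiple of the integral cycle formed by all hypotenuses. By Lemma \ref{stars}, every class in $H_1(C\otimes\Z/p)$ lifts to $H_1$. Thus $H_0$ has no $p$-torsion for any prime $p$.
\end{proof}

\section{PINWHEEL TILING}

The Pinwheel substitution has two proto-tiles, the $(1,2,\sqrt5)$-triangle and its mirror image. It satisfies the assumptions of the previous section \cite{Rad1,Whi}. List the corners of a triangle in the order small, medium, right. The supertile with corners $(0,0)$, $(5,0)$, $(4,2)$ consists of
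\begin{gather*}
[(0,0),(2,1),(2,0)],\quad[(2,1),(4,2),(4,1)],\quad[(4,2),(5,0),(4,0)],\\
[(4,0),(2,1),(2,0)],\quad[(2,1),(4,0),(4,1)].
\end{gather*}
Both $K$-groups of $\AT_{pin}$ are $\varinjlim\big(\Z^2,\left[\begin{smallmatrix}2&3\\3&2\end{smallmatrix}\right]\big)$ \cite{Whi}. Let $\xi$ be the class of $(1,-1)$.

\begin{theorem}\label{pinwheel}
Let $\Lambda=\{(q,y)\in\Z[\frac15]\oplus\Z[\frac13]\mid q\equiv y\bmod11\}$.
\begin{enumerate}
\item There is an isomorphism
\[ K_0(\A_{pin})\cong\Lambda\oplus\Z[\tfrac13]\oplus\Z^7\oplus(\Z/2)^2 \]
under which the unit is $(22,0)\in\Lambda$ and the trace is $q/22+n_1/528$, where $n_1$ is the first coordinate of $\Z^7$. A non-zero element is positive exactly when its trace is. In particular, the range of the trace is $\frac1{528}\Z[\frac15]$.
\item $K_1(\A_{pin})\cong\Lambda\oplus\Z[\frac13]\oplus\Z^7\oplus\Z/2$.
\item $\A_{pin}$ is the unique simple unital AH-algebra with slow dimension growth and real rank zero having these invariants. It is not an $\AT$-algebra.
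\item $\AT_{pin}$ is centrally large in $\A_{pin}$. The inclusion has kernel $\Z\xi$ on $K_0$ and kernel $2\Z\xi$ on $K_1$.
\end{enumerate}
\end{theorem}

The proof starts by listing the stars. Cut each long leg into two unit segments. Inflation turns a unit segment into a hypotenuse, and a hypotenuse into five unit segments. So, by induction, tiles meet along whole segments. Two tiles sharing a hypotenuse form a \emph{kite} if they are mirror images and a \emph{domino} otherwise. Kites, dominoes and the frequencies of vertex configurations were studied in \cite{BFG}; we derive what we need. To apply Lemma \ref{stars}, bisect every unit segment and hypotenuse, and orient the halves towards the new vertices, which we call \emph{midpoints}.

Write $\w a,\w b,\w r,\w m$ for the small, medium and right corners and the straight corner on the long leg, in the tile where this order is anticlockwise. Use capitals for its mirror image. A vertex star other than a midpoint is a cyclic word, read anticlockwise. Reflection reverses a word and changes the case of each letter. The coordinates above show that substitution acts by
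\[ \w a\leftrightarrow\w A,\quad\w b\leftrightarrow\w B,\quad\w r\mapsto\w{BA},\quad\w R\mapsto\w{ab},\quad\w m\mapsto\w{BbaA},\quad\w M\mapsto\w{aABb}. \]
The supertile above has two interior vertices, $\s G=\w{mM}$ at $(3,1)$ and $\s F=\w{RrM}$ at $(4,1)$. Along its hypotenuse we read $\w M$, $\w{rR}$, $\w m$, $\w{Rba}$. So the inflated hypotenuse of a kite carries two copies of $\s G$ and one each of $\s X=\w{rRrR}$ and $\s Y=\w{RbaABr}$. That of a lower case domino carries two copies each of $\s U=\w{MRba}$ and $\s W=\w{rRm}$. Let $\s{F',U',W'}$ be the mirror images of $\s{F,U,W}$. Substituting again,
\begin{align*}
\s G&\mapsto\s P=\w{aAaABbBb},&\s{X,Y}&\mapsto\s S=\w{BAabBAab},\\
\s{F,U}&\mapsto\s Q=\w{abBAaABb},&\s W&\mapsto\s Z=\w{BAabBbaA}.
\end{align*}
Substitution exchanges these four words with the words $\s{P',S',Q',Z'}$ obtained by changing case. The words $\s{Q',Z'}$ are also the mirror images of $\s{Q,Z}$. By induction, these seventeen words are exactly the stars that occur.

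The star of a half-segment is a pair $xy$ of consecutive letters. The pair at the other end of the segment is $\nu(y)\nu^{-1}(x)$, where $\nu$ is the permutation $(\w{a\,b\,r\,m})(\w{A\,M\,R\,B})$. Four pairs are their own partners, namely $\w{ba},\w{AB},\w{mr},\w{RM}$. Call the stars of their midpoints $\s{D,D',E,E'}$.

We use the name of a star also for the class of its indicator function in $H_0(C^{st})$, and put $\Sigma=\s{Q+Q'+Z+Z'}$. The boundary of a pair equates its number of occurrences with the class of the midpoint, doubled if the pair is its own partner. Eliminating the other midpoints, $H_0(C^{st})$ has $21$ generators and the following relations.
\[
\begin{array}{l|rcl}
\w{Aa},\w{bB}&\s{P+2P'+2S}+\Sigma&=&\s{P+2P'+2S}+\Sigma\\
\w{mM},\w{Rr}&\s G&=&\s{2X+F+F'}\\
\w{Mm},\w{aA}&\s G&=&\s{Y+2P+P'+2S'}+\Sigma\\
\w{rR},\w{Bb}&\s{2X+Y+W+W'}&=&\s{2P+P'+2S'}+\Sigma\\
\w{Rb},\w{rM}&\s{Y+U}&=&\s F\\
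\w{Br},\w{mR}&\s{Y+U'}&=&\s{F'}\\
\w{aM},\w{Rm}&\s U&=&\s W\\
\w{mA},\w{Mr}&\s{U'}&=&\s{W'}\\
\w{MR},\w{BA}&\s{F+U}&=&\s{P'+2S}+\Sigma\\
\w{rm},\w{ab}&\s{F'+U'}&=&\s{P'+2S}+\Sigma\\
\w{ba}&\s{Y+U+P+2S'}+\Sigma&=&\s{2D}\\
\w{AB}&\s{Y+U'+P+2S'}+\Sigma&=&\s{2D'}\\
\w{mr}&\s W&=&\s{2E}\\
\w{RM}&\s{W'}&=&\s{2E'}
\end{array}
\]
Put $\delta=\s{E-E'}$, $\delta'=\s{D-D'}$ and $\eta=\s{X+S-S'-P}-\delta$. The class of the kites is $\s k=\s{P+2P'+2S}+\Sigma$. The classes of the two proto-tiles are $\s t=\s{k+2D}$ and $\s{t'}=\s{k+2D'}$.

\begin{lemma}\label{homology}
The torsion subgroup $\Theta$ of $H_0$ is generated by $\delta,\delta',\eta$, with relations
\[ 4\delta=0,\qquad2\delta'=2\delta,\qquad2\eta=0. \]
We have $H_0/\Theta\cong\Lambda\oplus\Z[\frac13]\oplus\Z^5$ and $\fr(H_0)=\frac1{264}\Z[\frac15]$. The group $H_1$ is infinite cyclic. It is generated by the cycle $K$ of all hypotenuses of kites, directed away from the small angles.
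\end{lemma}

\begin{proof}
The table gives $\s{U=W=2E}$ and $\s{F=Y+2E}$, their mirror images, and an expression for $\s G$. The third row follows from the others. What remains is equivalent to the three stated relations together with
\begin{equation}\label{two}
\s{Y+4E}=\s{P'+2S}+\Sigma,\qquad\s{2D}=\s{Y+2E+P+2S'}+\Sigma.
\end{equation}
Use $\delta,\delta',\eta$ as generators in place of $\s{E',D',P}$, and use \eqref{two} to eliminate $\s{Z'}$ and $\s{P'}$. Then $H_0(C^{st})$ is the direct sum of a group $\Theta$ of order $16$ and the free abelian group on
\[ \s{X-Y},\quad\s{F,\ E,\ D},\quad\s{S,\ S',\ Q,\ Q',\ Z}. \]

The map $\phi$ records where each star arises in the tiling by supertiles. A lower case domino arises inside a lower case supertile, or from a unit segment between two upper case tiles. Together with the list above, this gives
\begin{gather*}
\phi\s X=\phi\s Y=\s k,\qquad\phi\s F=\s t,\qquad\phi\s E=\s D,\qquad\phi\s{E'}=\s{D'},\\
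\phi\s D=\s{t+Y+4E+E'},\qquad\phi\s{D'}=\s{t'+Y+4E+E},\\
\phi\s P=\s{G+P'},\qquad\phi\s S=\s{X+Y+S'},\qquad\phi\s{S'}=\s S,\\
\phi\s Q=\s{F+U+Q'},\qquad\phi\s{Q'}=\s{F'+U'+Q},\qquad\phi\s Z=\s{W+Z'}.
\end{gather*}
Hence $\phi$ kills $\s{X-Y}$, exchanges $\delta$ and $\delta'$, and sends $\eta$ to $\eta+\delta-\delta'$. It is an automorphism of $\Theta$, which is therefore the torsion subgroup of the limit.

Now work modulo $\Theta$ and $\s{X-Y}$. Then $\s{P=Y+S-S'}$, and \eqref{two} gives
\[ \Sigma=\s{2D-2E-2Y-S-S'},\qquad\s{t=5F}. \]
The subgroup $M$ generated by $\s{F,E,D}$ is invariant, with
\[ \phi\s F=\s{5F},\qquad\phi\s E=\s D,\qquad\phi\s D=\s{6F+3E}. \]
Modulo $M$, the map $\phi$ exchanges $\s S$ with $\s{S'}$ and $\s Q$ with $\s{Q'}$, and sends $\s Z$ to $-\s{(Z+Q+Q'+S+S')}$. This is an automorphism of $\Z^5$. So $H_0/\Theta\cong M_\infty\oplus\Z^5$, where $M_\infty=\varinjlim(M,\phi)$.

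The frequencies of stars satisfy $\fr(\phi x)=5\fr(x)$ and $\fr(\s t)=1/2$. Solving, we obtain
\[
\begin{array}{c|cccccccc}
&\s F&\s E&\s D&\s{X,Y}&\s S&\s{S'}&\s{Q,Q'}&\s{Z,Z'}\\ \hline
\fr&1/10&3/110&3/22&1/22&5/264&1/264&17/440&3/220
\end{array}
\]
At level $N$ these are divided by $5^N$. So $\fr(H_0)=\frac1{264}\Z[\frac15]$ and $\fr(M_\infty)=\frac1{22}\Z[\frac15]$.

The quotient of $M_\infty$ by $\Z[\frac15]\s F$ is $\Z[\frac13]^2$. The map $22\fr$ and the quotient map embed $M_\infty$ in $\Z[\frac15]\oplus\Z[\frac13]^2$. Both coordinates are onto, and the image meets the first summand in $11\Z[\frac15]$. Hence
\begin{equation}\label{fibre}
M_\infty=\{(q,y)\in\Z[\tfrac15]\oplus\Z[\tfrac13]^2\mid q\bmod11=\chi(y)\}
\end{equation}
for some surjection $\chi:\Z[\frac13]^2\to\Z/11$. After a change of basis $\chi$ is reduction of the first coordinate, so $M_\infty\cong\Lambda\oplus\Z[\frac13]$.

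Finally, $H_0(C^{st})$ has rank $9$, so the fourteen rows of the table have rank $12$ and the $1$-cycles have rank $2$. The first row says that $K$ is a cycle. The boundary of the sum of the lower case tiles is $K-K'$, where $K'$ has coefficient $\pm1$ on the unit segments between tiles of different case, and vanishes elsewhere. So $K,K'$ is a basis of the cycles, and $H_1(C^{st})=\Z[K]$. The hypotenuses of kites are exactly the inflations of the segments in $K'$. Hence $\phi K=\pm K'$, and $\phi$ is an automorphism of $H_1(C^{st})$.
\end{proof}

\begin{lemma}\label{euler}
We have $2\ep=2\delta=\s{t-t'}\ne0$ and $\Theta/\Z\ep\cong(\Z/2)^2$. Furthermore, $H_0^\dagger\cong\Lambda\oplus\Z[\frac13]\oplus\Z^5\oplus\Z/2$.
\end{lemma}

\begin{proof}
If a non-trivial rotation fixes $T$, it fixes every $\omega^{-N}(T)$, and each of these has a symmetric vertex star at the origin. The symmetric stars all have symmetry of order two, and substitution acts on them by
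\[ \s X\mapsto\s S\leftrightarrow\s{S'},\qquad\s D\mapsto\s E\mapsto\s{D'}\mapsto\s{E'}\mapsto\s D. \]
So there are six symmetric tilings up to rotation, as in \cite{BDHS}, with central stars $\s{S,S',D,D',E,E'}$. Evaluation at these tilings modulo $2$ is a homomorphism $H_0\to(\Z/2)^6$ with kernel $H_0^\dagger$. The images of $\delta$, $\delta'$ and $\eta$ are
\[ (0,0,0,0,1,1),\qquad(0,0,1,1,0,0),\qquad(1,1,0,0,1,1). \]
Thus $\Theta\cap H_0^\dagger=\{0,2\delta\}$.

At the centre of a symmetric tiling, $\partial\beta$ is twice a sum over half of the edges. That sum is congruent to $1/2$, the angle between opposite tiles. So $\ep$ maps to $(1,1,1,1,1,1)$. Being torsion, it equals $\eta+\delta'$ or $\eta+\delta'+2\delta$. In either case $2\ep=2\delta=2\delta'=\s{t-t'}$. So $\Z\ep$ has order four and contains $2\Theta$, which proves the first statement.

The image of $H_0^\dagger$ in $H_0/\Theta$ contains $2(H_0/\Theta)$ and the class $\s F$ of every level. Its intersection with $M_\infty$ is therefore given by \eqref{fibre}, with $y$ restricted to a subgroup containing $2\Z[\frac13]^2$. Such a subgroup is a free $\Z[\frac13]$-module of rank two on which $\chi$ is onto. So the intersection is again $\Lambda\oplus\Z[\frac13]$, and the quotient by it is free of rank five. Finally, a finite torsion subgroup is always a direct summand.
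\end{proof}

\begin{lemma}\label{turning}
There is a framed cycle $(K,w)$ with $\fr(w)=5/528$.
\end{lemma}

\begin{proof}
Theorem \ref{Ktheory} allows any pattern equivariant orientation of the edges. Here we orient both halves of each kite's hypotenuse along $K$, so there is no turning at midpoints. The cycle leaves a vertex at each pair $\w{Aa}$ and enters at each pair $\w{bB}$.

Let $\alpha$ and $\alpha'$ be the small and medium angles, so that $\alpha+\alpha'=1/4$. Measure directions from the start of each word. An edge entering at position $\gamma$ has direction $\gamma+1/2$. Modulo $\Z$, the turning is
\begin{align*}
\text{at }\s P:&\quad2\alpha-(4\alpha+2\alpha'+\tfrac12)\equiv0,\\
\text{at }\s{P'}:&\quad(\alpha+3\alpha)-(4\alpha+\alpha'+\tfrac12)-(4\alpha+3\alpha'+\tfrac12)\equiv0,\\
\text{at }\s S:&\quad(\tfrac14+\tfrac34)-(\tfrac12+\tfrac12)-(1+\tfrac12)\equiv\tfrac12.
\end{align*}
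The only other stars met by $K$ are the mirror pairs $\s{Q,Q'}$ and $\s{Z,Z'}$. Mirror images have opposite turning and equal frequency. Choose opposite values of $w$ on them, $w=1/2$ on $\s S$, and $w=0$ elsewhere. Then $\fr(w)=\frac12\cdot\frac5{264}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinwheel}]
Since $H_1\cong\Z$, the sequence \eqref{exact} splits. Theorem \ref{Ktheory} and Lemmas \ref{homology} and \ref{euler} give (2), and
\[ K_0(\A_{pin})\cong M_\infty\oplus\Z^7\oplus(\Z/2)^2. \]
By Lemma \ref{turning} the range of the trace is
\[ \tfrac1{264}\Z[\tfrac15]+\tfrac5{528}\Z=\tfrac1{528}\Z[\tfrac15]. \]
On $M_\infty$ the trace is $q/22$. It induces a surjection of $\Z^7$ onto $\frac1{528}\Z[\frac15]/\frac1{22}\Z[\frac15]\cong\Z/24$. Choose a basis of $\Z^7$ whose first member maps to the class of $1/528$ and whose other members map to zero. After adding elements of $M_\infty$, their traces are exactly $1/528,0,\dots,0$.

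In $K_0$ we have $\s t=\s{t'}$ by Lemma \ref{euler}, and $\s{t-5F}$ has order at most two. So the unit is $\s{t+t'=10F}$, which is $(22,0)$. With (C3), this proves (1).

Part (3) follows from Theorems \ref{structure} and \ref{large}, from (C2), and from the torsion just found.

For (4), largeness is Theorem \ref{large}. By Theorem \ref{Ktheory}, the level $N$ generators of $K_i(\AT_{pin})$ map to the level $N$ classes $\s t$ and $\s{t'}$, taken in $H_0/\Z\ep$ if $i=0$ and in $H_0^\dagger$ if $i=1$. An element of either kernel has frequency zero, so it is a multiple of $\xi$. The image of $\xi$ is $\s{t-t'}=2\ep$. This is zero in the first group and has order two in the second.
\end{proof}

The proof also shows that, for the Pinwheel hull,
\[ \check H^2(\Omega)\cong\Lambda\oplus\Z[\tfrac13]\oplus\Z^6\oplus(\Z/2)^2,\qquad
\check H^3(\Omega)\cong\Lambda\oplus\Z[\tfrac13]\oplus\Z^5\oplus\Z/2. \]
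The ranks agree with \cite{BDHS,FWW}, but the groups differ in two ways. First, those papers give $(\Z/2)^5$ as the torsion of $\check H^2(\Omega)$. That group does occur, as the subquotient $H_0/(H_0^\dagger+\Z\ep)$, but the extension does not split.

Second, they have $\Z[\frac15]\oplus\Z[\frac13]$ in place of $\Lambda$. To see that this changes the groups, factor out the torsion, and then the subgroup generated by the infinitely $3$-divisible and the infinitely $5$-divisible elements. Their groups leave a free quotient, and ours leave a summand $\Z/11$. The reason is that kites have frequency $5/22$, while the class of all tiles is not divisible by $11$. The latter can be checked directly. The periodic tiling by dominoes with vertex stars $\s{X,S',G}$ covers a torus with eight tiles. Any given pattern equivariant chain can be summed over a sufficiently high inflation of this torus, and that inflation has $8\cdot5^N$ tiles.

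We end with two questions which these methods leave open. What replaces framed cycles in dimension three, where Theorem \ref{structure} applies but Theorem \ref{Ktheory} does not? How much of Theorem \ref{large} remains true without finite local complexity?

\end{document}
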